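\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\DO}{\partial\Omega}
\newcommand{\WZ}{\mathring{W}^1_p}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trs}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bx}{\hspace{10mm}$\Box$}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\sect}[2]{\section*{{\normalsize #1. #2}}
\setcounter{section}{#1}\setcounter{theorem}{0}\setcounter{equation}{0}}

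\begin{document}
\parindent 1em
\parskip 0mm
\centerline{\large{\bf On the boundary invariants of Sobolev $W^1_p$-spaces}}
\vspace*{10mm}
\renewcommand{\thefootnote}{ }
\footnotetext[1]{{\it\hspace{-6mm}Math Subject Classification} 46E35, 30C65}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $p\in[1,\infty)$ we show that the trace of $W^1_p(\Omega)$ to the boundary of an \emph{arbitrary} domain $\Omega\subset\RN$ is an invariant of the boundary: it is preserved by every bi-Lipschitz map of $\DO$ which preserves linking numbers. Such a map need not extend to $\Omega$. It also preserves the quasihyperbolic geometry of $\Omega$ and, for $p>1$, the Sobolev extension property. Conversely, for $1<p<\infty$, $p\ne2$, the trace space determines a plane Jordan domain up to bi-Lipschitz equivalence in the inner metric.
\end{abstract}

\sect{1}{Introduction}

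\par {\bf 1.1. The invariance problem for trace spaces.}
Let $n\ge2$, let $\Omega\ne\RN$ be a domain in $\RN$, and let $1\le p<\infty$. We write $L^1_p(\Omega)$ for the space of functions with $\nabla u\in L_p(\Omega)$. We put $W^1_p(\Omega)=L^1_p(\Omega)\cap L_p(\Omega)$, and $\WZ(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^1_p(\Omega)$.

When nothing is assumed about $\Omega$, boundary values can be understood in three ways. The first is the quotient space $W^1_p(\Omega)/\WZ(\Omega)$. The second applies to a continuous function $g$ on $\DO$, to which one assigns the quantity
$$
\|g\|_{p,\Omega}:=\inf\{\|\nabla u\|_{L_p(\Omega)}:~u\in C(\overline\Omega)\cap L^1_p(\Omega),~u|_{\DO}=g\}\in[0,\infty].
$$
The third is due to Shvartsman \cite{S}. Given $\alpha\in(0,1]$, consider the metric
$$
\rho_{\alpha,\Omega}(x,y):=|x-y|^\alpha+\inf_\gamma\int_\gamma\dist(z,\DO)^{\alpha-1}\,ds(z),
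$$
where $\gamma$ runs over the curves from $x$ to $y$ in $\Omega$. The points added to $\Omega$ by completion in this metric form the {\it $\alpha$-boundary} $(\DO)_\alpha$. Each $\omega\in(\DO)_\alpha$ lies over a point $\ell(\omega)\in\DO$. Over a given point of $\DO$ there may be many such elements, or none. If $p>n$ and $\alpha=(p-n)/(p-1)$, then every $u\in L^1_p(\Omega)$ extends continuously to the completion, and so has a trace $\trs u$ on $(\DO)_\alpha$.

For a Lipschitz domain the trace space is a Besov space (Gagliardo \cite{Ga}), and its norm involves only the distances between boundary points. The same is true for many fractal boundaries, see Jonsson and Wallin \cite{JW}. For irregular domains the known descriptions look into the domain. The norms found for cusps depend on whether the cusp points inward or outward, see Maz'ya and Poborchi \cite{MP}. The criterion of \cite{S}, valid for all domains when $p>n$, involves cubes contained in $\Omega$ and the boundary points visible from them. Even the set $(\DO)_\alpha$ is built from curves in $\Omega$. This leads to the following question.

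\begin{problem}\label{PR} {\em Let $f$ be a map defined on $\DO$. Find conditions, involving only $\DO$ and $f$, under which $f$ carries the trace space of $\Omega$ onto that of a domain bounded by $f(\DO)$. Conversely, how much of a domain can be recovered from its trace space?}
\end{problem}

The first part is trivial if $f$ extends to a bi-Lipschitz homeomorphism of $\RN$. However, such extensions are known to exist mainly for special plane sets: circles (Tukia \cite{T}), separated nets (Dymond and Kalu\v{z}a \cite{DK}) and, under an orientation condition, quasiconformal trees (Ioannidis and Vellis \cite{IV}). In $\R^3$ they may fail to exist even for a line or a sphere, see \cite[3.10]{LV} and \cite{T}. On the other hand, it is not enough that $f$ be bi-Lipschitz and extend to a homeomorphism.

\begin{remark}\label{CUSP} {\em Let $g_i(x)=(1-|x-c_i|^{1/2})_+$ for $x\in\R^2$, where $|c_1-c_2|=10$. The vertical shift $f$ of the graph of $g_1+g_2$ onto the graph of $g_1-g_2$ reflects one spike and fixes everything else. It is bi-Lipschitz, and it extends to a sense-preserving homeomorphism of $\R^3$. The domain above the first graph has two inward cusps. It is uniform, so it is a Sobolev extension domain \cite{J}. Each of the two domains bounded by the second graph has an outward cusp, so neither is an extension domain \cite{HKT}.}
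\end{remark}

\smallskip
\par {\bf 1.2. Linking numbers.}
The map in Remark \ref{CUSP} turns a thin part of the boundary inside out. The following notion detects this.

\begin{definition}\label{DEF} {\em Let $A\subset\RN$ and $0<\delta<1$. A {\it $\delta$-simplex} is an ordered list $(a_0,b_0),\dots,(a_{n-1},b_{n-1})$ of pairs of points of $A$ such that $a_i\ne b_i$ and
$$
|a_i-a_j|+|b_i-b_j|\le\delta\,|a_i-b_i|\quad\text{for all }i,j.
$$
A {\it $\delta$-cycle} $\zeta$ is a finite integer combination of $\delta$-simplices whose formal boundary is zero. The affine simplices with vertices $a_i-b_i$ then form an $(n-1)$-cycle in $\RN\setminus\{0\}$. Its winding number about $0$ is the {\it linking number} $\lk(\zeta)$.

Let $f:A\to\RN$ be $M$-bi-Lipschitz and let $\delta<M^{-2}$. Then $f$ sends $\delta$-cycles to $M^2\delta$-cycles. We say that $f$ {\it preserves $\delta$-linking numbers} if $\lk(f\zeta)=\lk(\zeta)$ for every $\delta$-cycle $\zeta$.}
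\end{definition}

This condition refers only to finitely many points of $A$ at a time. It holds in the following situations.

\begin{proposition}\label{EX} An $M$-bi-Lipschitz map $f:A\to\RN$ preserves $\delta$-linking numbers for some $\delta$ in each of these cases:

(a). $f$ is joined to the identity by a pointwise continuous family of $M$-bi-Lipschitz maps $f_t:A\to\RN$;

(b). $f$ extends to a sense-preserving bi-Lipschitz homeomorphism of $\RN$;

(c). $f$ extends to a sense-preserving homeomorphism of $\RN$, and there is $c\ge1$ such that, for all $a\in A$, $r>0$ and $0\le k\le n-2$, every continuous map of the $k$-sphere into $A\cap B(a,r)$ contracts in $A\cap B(a,cr)$;

(d). $A$ is a proper affine subspace of $\RN$.
\end{proposition}

In (a) the set $A$ is arbitrary and the deformation need not be ambient. By (b) and (d), the linking condition is strictly weaker than sense-preserving bi-Lipschitz extendability.

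\bigskip
\par {\bf 1.3. Main results.}
Our first theorem applies to every domain and covers all three notions of boundary values.

\begin{theorem}\label{MAIN} Let $\Omega\ne\RN$ be a domain and let $f:\DO\to\RN$ be an $M$-bi-Lipschitz map which preserves $\delta$-linking numbers. Then there exist a domain $\Omega'$ with $\DO'=f(\DO)$ and linear operators
$$
T:L_{1,loc}(\Omega')\to C^\infty(\Omega),\qquad T':L_{1,loc}(\Omega)\to C^\infty(\Omega')
$$
such that the following holds for every $p\in[1,\infty)$.

(i). $T$ and $T'$ are bounded between the $W^1_p$-spaces and between the $L^1_p$-spaces. They induce mutually inverse isomorphisms of $W^1_p(\Omega')/\WZ(\Omega')$ and $W^1_p(\Omega)/\WZ(\Omega)$.

(ii). If $u$ has a limit at $f(a)$, $a\in\DO$, then $Tu$ has the same limit at $a$. Moreover, $\|g\circ f\|_{p,\Omega}\sim\|g\|_{p,\Omega'}$ for every continuous $g$ on $\DO'$.

(iii). For each $\alpha\in(0,1]$ there is a bi-Lipschitz bijection $f_\alpha:(\DO)_\alpha\to(\DO')_\alpha$ with $\ell\circ f_\alpha=f\circ\ell$. If $p>n$ and $\alpha=(p-n)/(p-1)$, then $\trs(Tu)=(\trs u)\circ f_\alpha$, and composition with $f_\alpha$ is an isomorphism of the trace spaces.

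(iv). For $p>1$, $\Omega$ is a $W^1_p$-extension domain if and only if $\Omega'$ is.

The constants in (i)--(iii) depend only on $n,M,\delta,p$ and $\alpha$.
\end{theorem}

In particular, by (iii), $f$ preserves both the inaccessible part of the boundary and the number of elements of $(\DO)_\alpha$ over each boundary point.

Theorem \ref{MAIN} is a consequence of a geometric statement. For an open set $D$ let
$$
k_D(x,y):=\inf_\gamma\int_\gamma\frac{ds(z)}{\dist(z,\partial D)}
$$
be the quasihyperbolic distance. It is infinite for points of different components.

\begin{theorem}\label{GEO} Let $A\subset\RN$ be a nonempty closed set, and let $f:A\to\RN$ be an $M$-bi-Lipschitz map which preserves $\delta$-linking numbers. Put $D=\RN\setminus A$ and $D'=\RN\setminus f(A)$. There exist maps $\phi:D\to D'$, $\phi':D'\to D$ and a constant $C=C(n,M,\delta)$ such that, for all $x,y\in D$ and $a\in A$,
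\begin{gather}
C^{-1}|x-a|\le|\phi(x)-f(a)|\le C|x-a|,\label{G1}\\
k_{D'}(\phi(x),\phi(y))\le C\,k_D(x,y)+C,\label{G2}\\
k_D(\phi'(\phi(x)),x)\le C.\label{G3}
\end{gather}
The same inequalities hold with $(f,\phi,D)$ and $(f^{-1},\phi',D')$ interchanged.
\end{theorem}

Thus $f$ pairs off the components of $D$ and $D'$, and extends to a quasi-isometry between paired components. When the components are quasiconformal balls, this settles the bi-Lipschitz extension problem.

\begin{theorem}\label{EXT} Let $n\ne4$, let $A\subset\RN$ be a nonempty closed set, and let $f:A\to\RN$ be bi-Lipschitz. Assume that, for some $K_0$, all components of $\RN\setminus A$ and of $\RN\setminus f(A)$ are $K_0$-quasiconformal images of a ball. Then $f$ extends to a bi-Lipschitz homeomorphism of $\RN$ if and only if $f$, or its composition with a reflection, preserves $\delta$-linking numbers for some $\delta$.
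\end{theorem}

Our last result concerns the second part of Problem \ref{PR}. For $p=n=2$ the trace space is conformally invariant, so it does not distinguish between Jordan domains. For the other exponents $p>1$ it determines the domain.

\begin{theorem}\label{INV} Let $\Omega,\Omega'\subset\R^2$ be bounded Jordan domains, let $f:\DO\to\DO'$ be a homeomorphism, and let $1<p<\infty$, $p\ne2$. Then
$$
\|g\circ f\|_{p,\Omega}\sim\|g\|_{p,\Omega'}\quad\text{for all }g\in C(\DO')
$$
if and only if $f$ extends to a homeomorphism $H:\overline\Omega\to\overline{\Omega'}$ which is bi-Lipschitz in the inner metrics of $\Omega$ and $\Omega'$.
\end{theorem}

\begin{remark} {\em These results do not exhaust Problem \ref{PR}. The linking condition is only a sufficient condition in Theorems \ref{MAIN} and \ref{GEO}, and our converse is limited to plane Jordan domains. Also, Theorem \ref{MAIN} compares trace norms; it does not give a formula for them.}
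\end{remark}

\smallskip
\par {\bf 1.4. Earlier work and the method.}
The closest predecessors known to us are V\"ais\"al\"a's papers \cite{V1,V2}. He used quantitative forms of Alexander duality to show that certain properties of $\RN\setminus A$, such as being a uniform or a John domain, survive bi-Lipschitz and more general maps of $A$. Theorem \ref{GEO} assumes no property of the complement and recovers all of its large-scale quasihyperbolic geometry.

Alexander duality identifies the \emph{groups} of locally constant functions, modulo constants, on corresponding pieces of $D$ and $D'$. It does not say which component corresponds to which. We show that, under the linking condition, this identification can be normalized so that it sends functions with values $\pm1$ to functions with values $\pm1$. It then matches individual components.

Definition \ref{DEF} is a scale-invariant version of the deleted product invariant of van Kampen and Wu \cite{W}. The transfer of Sobolev functions by a quasi-isometry follows the familiar averaging method, cf.\ Kanai \cite{K}. For bi-Lipschitz maps defined on the whole domain, the invariance of the extension property was proved by Haj\l asz, Koskela and Tuominen \cite{HKT}. For two discs, Theorem \ref{INV} is a statement about changes of variable in Besov spaces, cf.\ Bourdaud and Sickel \cite{BS}.

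\sect{2}{Linking numbers and a closed form on $D\times D'$.}

The letters $C,c$ stand for positive constants depending only on the parameters of the statement being proved, and $X\sim Y$ means $cX\le Y\le CX$. In the setting of Theorem \ref{GEO} we write
$$
A'=f(A),\qquad d(z)=\dist(z,A),\qquad d'(w)=\dist(w,A').
$$

\par {\it Proof of Proposition \ref{EX}.}
In case (a), take any $\delta<M^{-2}$. The affine cycles defined by $f_t\zeta$ move continuously in $\RN\setminus\{0\}$, so $\lk(f_t\zeta)$ is constant.

In the other cases we realize a $\delta$-cycle $\zeta$ by a singular cycle $\tilde\zeta$ in $\{(x,y):x\ne y\}$ with the same vertices, each simplex having diameter at most $C\delta|a_0-b_0|$. In cases (b) and (d) we use affine simplices. In case (c) the hypothesis allows us to construct such simplices in $A\times A$, one dimension at a time.

Let $H$ be the given extension of $f$; in case (d) put $H=f$. If $\delta$ is small, linear homotopies show that $\lk(\zeta)$ and $\lk(f\zeta)$ are the winding numbers of $x-y$ and of $H(x)-H(y)$ on $\tilde\zeta$. The set $\{(x,y)\in\R^{2n}:x\ne y\}$ deformation retracts onto a sphere $S^{n-1}\times\{0\}$, on which both maps have degree $1$. This proves (b) and (c). In case (d) the set of pairs of distinct points of $A$ has no homology in dimension $n-1$, so both numbers vanish.\bx

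\medskip
The linking condition will be used only through the next proposition. The form $\eta$ is a substitute for the graph of a bi-Lipschitz extension of $f$.

\begin{proposition}\label{FORM} Under the assumptions of Theorem \ref{GEO} there exist a constant $L=L(M,\delta)\ge5M$ and a smooth closed $n$-form $\eta$ on $D\times D'$ such that
\begin{equation}\label{SUP}
L^{-1}|z-a|\le|w-f(a)|\le L|z-a|\quad\text{for all }(z,w)\in\supp\eta,~a\in A,
\end{equation}
and, for all $z\in D$ and $w\in D'$,
\begin{equation}\label{FIB}
(-1)^n\int_{\{z\}\times D'}\eta=1,\qquad\int_{D\times\{w\}}\eta=1.
\end{equation}
\end{proposition}

\par {\it Proof.} Let $F,G:\RN\to\RN$ be $M$-Lipschitz extensions of $f$ and $f^{-1}$, given by Kirszbraun's theorem. Put $\tau=\delta/(100M)$ and
$$
s(z,w):=\min_{a\in A}\,(|z-a|+|w-f(a)|).
$$
Consider the open subsets
$$
W_1:=\{d(z)<\tau s(z,w)\},\qquad W_2:=\{d'(w)<\tau s(z,w)\}
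$$
of $\R^{2n}$, and the maps $\Psi_1(z,w)=F(z)-w$ and $\Psi_2(z,w)=z-G(w)$. Since $|\Psi_1|\ge s-(M+1)d$ and $|\Psi_2|\ge s-(M+1)d'$, the map $\Psi_i$ has no zeros in $W_i$.

We claim that $\Psi_1$ and $\Psi_2$ have the same winding number on every singular $(n-1)$-cycle in $W_1\cap W_2$. For each point $x=(z,w)$ choose $a_x,b_x\in A$ with
$$
|z-a_x|=d(z),\qquad|w-f(b_x)|=d'(w).
$$
Subdivide the cycle so finely that each simplex has diameter at most $\tau\sigma$ in the norm $|z|+|w|$, where $\sigma$ is the minimum of $s$ on that simplex. On the simplex we then have $s\le2\sigma$ and $d,d'<2\tau\sigma$. Hence, for any two of its points $x,y$,
\begin{gather*}
|a_x-b_x|\ge s(x)-4\tau\sigma\ge\sigma/2,\qquad|a_x-a_y|+|b_x-b_y|\le10M\tau\sigma,\\
|\Psi_2(x)-(a_x-b_x)|\le4M\tau\sigma.
\end{gather*}
The same inequalities hold with $f(a_x)$, $f(b_x)$, $\Psi_1$ in place of $a_x$, $b_x$, $\Psi_2$. So replacing each vertex $x$ by the pair $(a_x,b_x)$ produces a $\delta$-cycle $\zeta$. Since $14M\tau<1/4$, linear homotopies show that the winding numbers of $\Psi_2$ and $\Psi_1$ are $\lk(\zeta)$ and $\lk(f\zeta)$. The claim follows.

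Let $c_i\in H^{n-1}(W_i;\R)$ be the pull-back under $\Psi_i$ of the standard generator of $H^{n-1}(\RN\setminus\{0\};\R)$. By the claim, $c_1$ and $c_2$ agree on $W_1\cap W_2$. By the Mayer--Vietoris sequence and de Rham's theorem, there is a smooth closed $(n-1)$-form $\psi$ on $W_1\cup W_2$ which represents $c_i$ on $W_i$.

Choose a smooth function $\chi$ on the open set $\{s>0\}$, supported in $W_1\cup W_2$ and equal to $1$ near the set $\{\min(d,d')\le\tau s/2\}$. Let $\eta$ be the exterior derivative of $\chi\psi$. On $\supp\eta$ we have $s\le(2/\tau)\min(d,d')$, so this support lies in $D\times D'$. Using a point of $A$ at which the minimum $s$ is attained, we get on $\supp\eta$
$$
|w-f(a)|\le Ms+M|z-a|\le M(2/\tau+1)|z-a|,\qquad a\in A.
$$
The opposite estimate is symmetric. This is \rf{SUP}.

Fix $z\in D$. For large $R$ the sphere $\{z\}\times\{|w|=R\}$ lies in $W_1$, and $\chi=1$ on it. By Stokes' theorem, the integral of $\eta$ over $\{z\}\times\RN$ equals the degree of $w\mapsto F(z)-w$ on this sphere, which is $(-1)^n$. Likewise the second integral in \rf{FIB} is the degree of $z\mapsto z-G(w)$, which is $1$.\bx

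\medskip
After the two factors are interchanged, the form $(-1)^n\eta$ has the same properties with respect to $f^{-1}$. Hence every statement of the next section remains true with $D$ and $D'$ interchanged.

\sect{3}{Locally constant functions and the proof of Theorem \ref{GEO}.}

For locally bounded Borel functions $u$ on $D$ and $v$ on $D'$ put
$$
Pv(z):=(-1)^n\int_{\{z\}\times D'}v(w)\,\eta,\qquad P'u(w):=\int_{D\times\{w\}}u(z)\,\eta.
$$
By \rf{FIB}, $P1=1$ and $P'1=1$.

Fix $a\in A$ and $r>0$. For $t>1$ consider the open sets
\begin{align*}
D(t)&:=\{z:~d(z)>r/t,~|z-a|<tr\},\\
D'(t)&:=\{w:~d'(w)>r/t,~|w-f(a)|<tr\}.
\end{align*}
By \rf{SUP}, the values of $Pv$ on $D(t)$ depend only on the values of $v$ on $D'(Lt)$. If $v$ is locally constant on $D'(Lt)$, then the form $v\eta$ is closed over $D(t)$, so $Pv$ is locally constant on $D(t)$.

A constant $K=K(n,M,\delta)\ge2L$ will be fixed in the proof of the next lemma. For $j\ge1$ we put $D_j:=D(K^j)$ and $D'_j:=D'(K^j)$. We let $\Lc_j$ and $\Lc'_j$ be the spaces of bounded locally constant real functions on $D_j$ and $D'_j$. Thus $P$ maps $\Lc'_{j+1}$ into $\Lc_j$, and $P'$ maps $\Lc_{j+1}$ into $\Lc'_j$.

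\begin{lemma}\label{STOKES} Let $w_1,w_2\in D'_j$. There is a linear functional $\nu$ on $\Lc_{j+1}$, taking integer values on integer-valued functions, such that
\begin{equation}\label{NU}
\nu(u\cdot Pv)=(v\cdot P'u)(w_1)-(v\cdot P'u)(w_2)
\end{equation}
for all $u\in\Lc_{j+1}$ and $v\in\Lc'_{j+2}$.
\end{lemma}

\par {\it Proof.} Put $t=K^j$ and $h=r/t$. The function $v\cdot P'u$ is locally constant on $D'(2t)$. If $|w_1-w_2|\le h/2$, then the segment $[w_1,w_2]$ lies in $D'(2t)$, and we take $\nu=0$. Suppose that $|w_1-w_2|>h/2$.

The map $x\mapsto(x_1^2-x_1,x_2,\dots,x_n)$ has two zeros, with opposite indices. So it can be modified outside $B(0,2)$, without creating zeros, to be constant outside $B(0,3)$. Rescaling this model, we obtain a smooth $C_0$-Lipschitz map $\Theta:\RN\to\RN$, $C_0=C_0(n)$, with zeros of index $1$ at $w_1$ and $-1$ at $w_2$, such that
$$
|\Theta(w)|\ge\min\{|w-w_1|,|w-w_2|,|w_1-w_2|\},
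$$
and $\Theta$ equals a constant vector $e$ outside $B(f(a),7tr)$. In particular,
\begin{equation}\label{LOW}
|e|\ge h/2\qquad\text{and}\qquad|\Theta|\ge h/2~\text{ on }A'.
\end{equation}

We have $\Theta\circ f=e$ on $A\setminus B(a,7Mtr)$, and $|\Theta-e|\le7C_0tr$ everywhere. Hence the map equal to $\Theta\circ f$ on $A$ and to $e$ outside $B(a,8Mtr)$ is $7C_0M$-Lipschitz. Extending and mollifying it, we get a smooth $7C_0M$-Lipschitz map $\Theta_1:\RN\to\RN$ with
$$
|\Theta_1-\Theta\circ f|\le h/8~\text{ on }A,\qquad\Theta_1=e~\text{ outside }B(a,9Mtr).
$$

Let $C_1=C_1(n,M,L)$ be large and let $z\notin D(C_1t)$. We claim that $|\Theta_1(z)|\ge h/4$ and, moreover,
\begin{equation}\label{SEG}
\dist\big(0,[\Theta_1(z),\Theta(w)]\big)\ge h/4\quad\text{whenever }(z,w)\in\supp\eta.
\end{equation}
Indeed, suppose first that $d(z)\le h/C_1$, and let $b\in A$ be nearest to $z$. By \rf{SUP}, $|w-f(b)|\le Lh/C_1$. So both $\Theta_1(z)$ and $\Theta(w)$ are within $h/4$ of $\Theta(f(b))$, and we apply \rf{LOW}. Otherwise $|z-a|\ge C_1tr$. Then $|w-f(a)|\ge C_1tr/L$, and $\Theta_1(z)=\Theta(w)=e$. This proves the claim. We now fix $K:=2LC_1$.

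Let $\varrho$ be a smooth $n$-form on $\RN$ with integral $1$, supported in $B(0,h/8)$. Define
$$
\nu(u):=\int u\,\Theta_1^*\varrho.
$$
The form $\Theta_1^*\varrho$ has compact support in $D(C_1t)$. Its integral over a component of $D_{j+1}$ is the Brouwer degree of $\Theta_1$ on that component with respect to $0$. So $\nu$ has the required integrality property.

Regard $\Theta_1(z)$ and $\Theta(w)$ as maps on $D\times D'$. The homotopy formula for the linear homotopy between them gives a smooth primitive $\kappa$ of $\Theta_1^*\varrho-\Theta^*\varrho$, supported in the set where $[\Theta_1(z),\Theta(w)]$ meets $\supp\varrho$. By \rf{SEG} and \rf{SUP}, $\kappa\wedge\eta$ has compact support in $D(C_1t)\times D'(LC_1t)$. On this open set the function $u(z)v(w)$ is locally constant. Since $\eta$ is closed, Stokes' theorem yields
$$
\int uv\,\Theta_1^*\varrho\wedge\eta=\int uv\,\Theta^*\varrho\wedge\eta.
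$$
Integrate on the left first in $w$, and on the right first in $z$. After cancelling the common factor $(-1)^n$ we obtain
$$
\nu(u\cdot Pv)=\int(v\cdot P'u)\,\Theta^*\varrho.
$$
The form $\Theta^*\varrho$ is supported in the balls $B(w_1,h/8)$ and $B(w_2,h/8)$, and its integrals over them are $1$ and $-1$. The function $v\cdot P'u$ is constant on each ball. This gives \rf{NU}.\bx

\begin{lemma}\label{MULT} (a). If $u\in\Lc_{j+1}$ is integer-valued, then any two values of $P'u$ on $D'_j$ differ by an integer.

(b). If $u\in\Lc_{j+2}$ and $v\in\Lc'_{j+2}$, then $P'(u\cdot Pv)-v\cdot P'u$ is constant on $D'_j$, and $P(v\cdot P'u)-u\cdot Pv$ is constant on $D_j$.
\end{lemma}

Here and below ``constant'' means that the value is the same on all components.

\par {\it Proof.} With $v=1$, formula \rf{NU} reads $\nu(u)=P'u(w_1)-P'u(w_2)$. This proves (a). Applying this identity to $u\cdot Pv\in\Lc_{j+1}$ and comparing with \rf{NU}, we obtain the first statement of (b). The second is symmetric.\bx

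\medskip
By part (b), $P$ and $P'$ are mutually inverse up to additive constants. To remove these constants we introduce the operators
$$
S:=\tfrac32P-\tfrac12PP'P,\qquad S':=\tfrac32P'-\tfrac12P'PP'.
$$
They do not depend on $a$ and $r$, and they reproduce constants. The values of $Sv$ on $D_j$ depend only on the values of $v$ on $D'_{j+3}$.

\begin{lemma}\label{SQ} Let $j\ge7$ and $v\in\Lc'_j$. Then:

(a). $Sv-Pv$ is constant on $D_{j-3}$;

(b). $(Sv)^2-P(v^2)$ is constant on $D_{j-3}$;

(c). $S'Sv=v$ on $D'_{j-6}$.
\end{lemma}

\par {\it Proof.} By Lemma \ref{MULT}(b) with $u=1$, there is a number $\lambda$ such that $P'Pv=v+2\lambda$ on $D'_{j-2}$. Hence $Sv=Pv-\lambda$ on $D_{j-3}$, which is (a).

By the second statement of Lemma \ref{MULT}(b) with $u=Pv$, the function
$$
P(v\cdot P'Pv)-(Pv)^2=P(v^2)+2\lambda Pv-(Pv)^2=P(v^2)-(Sv)^2+\lambda^2
$$
is constant on $D_{j-3}$. This is (b).

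Finally, $P'Sv=v+\lambda$ on $D'_{j-4}$, and so $P'PP'Sv=v+3\lambda$ on $D'_{j-6}$. There $S'Sv=\frac32(v+\lambda)-\frac12(v+3\lambda)=v$.\bx

\begin{lemma}\label{POINT} Let $z\in D$, let $a\in A$ be a point nearest to $z$, and let $r=d(z)$. There is a point $\phi(z)\in D'_4$ such that
\begin{equation}\label{EV}
Sv(z)=v(\phi(z))\quad\text{for every }v\in\Lc'_{10}.
\end{equation}
\end{lemma}

\par {\it Proof.} Since $z\in D_1$, the number $Sv(z)$ depends only on $v|_{D'_4}$. We first show that $Sv(z)=\pm1$ whenever $v\in\Lc'_{10}$ takes only the values $\pm1$. This is clear if $v$ is constant on $D'_4$, so assume that it is not.

By Lemma \ref{SQ}(c), $S'Sv=v$ on $D'_4$. Hence $Sv$ is not constant on $D_7$. By Lemma \ref{SQ}(b), $(Sv)^2$ is constant on $D_7$. Therefore $Sv$ takes exactly two values $\pm m$ on $D_7$, where $m>0$.

By Lemmas \ref{MULT}(a) and \ref{SQ}(a), the operators $S$ and $S'$ send integer-valued functions to functions whose values differ by integers. We use this twice. The function $(1+v)/2\in\Lc'_{10}$ is integer-valued, and its image under $S$ takes the values $(1\pm m)/2$ on $D_7$. So $m$ is an integer. The function $(1+Sv/m)/2\in\Lc_7$ is integer-valued, and its image under $S'$ equals $(1+v/m)/2$ on $D'_4$. So $1/m$ is an integer. Thus $m=1$, as claimed.

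It follows that $S{\bf 1}_V(z)\in\{0,1\}$ for every component $V$ of $D'_{10}$. Only finitely many components meet $D'_4$, and the corresponding numbers add up to $S1(z)=1$. So exactly one component $V$ has $S{\bf 1}_V(z)=1$. Any point $\phi(z)\in V\cap D'_4$ satisfies \rf{EV}.\bx

\medskip
\par {\it Proof of Theorem \ref{GEO}.} Define $\phi$ by Lemma \ref{POINT}, and define $\phi'$ in the same way by means of $S'$. Fix $z\in D$, and let $D_j,D'_j$ refer to the point $a$ and the radius $r$ used for $z$ in that lemma.

Let $b\in A$. Since $\phi(z)\in D'_4$, we have $r\le K^4|\phi(z)-f(b)|$. Also $r\le|z-b|$. So \rf{G1} follows from the inequalities
\begin{align*}
|\phi(z)-f(b)|&\le K^4r+M(r+|z-b|),\\
|z-b|&\le r+M(K^4r+|\phi(z)-f(b)|).
\end{align*}

Next, each component of $D(t)$ or $D'(t)$ has quasihyperbolic diameter at most $C(n,t)$. Indeed, it is connected and can be covered by $C(n,t)$ balls of radius $r/(4t)$ centered in it.

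Let $|z_1-z|\le r/2$. Then $[z,z_1]\subset D_1$. Since $K\ge10M$, the set $D'_{10}$ associated with $z_1$ is contained in $D'_{11}$. By \rf{EV}, for every $v\in\Lc'_{11}$,
$$
v(\phi(z_1))=Sv(z_1)=Sv(z)=v(\phi(z)).
$$
So $\phi(z)$ and $\phi(z_1)$ lie in one component of $D'_{11}$, and $k_{D'}(\phi(z),\phi(z_1))\le C$. Two points $x,y$ of a component of $D$ can be joined by at most $Ck_D(x,y)+C$ steps of this kind. This proves \rf{G2}.

Finally, let $w=\phi(z)$. The set $D_{10}$ associated with $w$ is contained in $D_{15}$. For $u\in\Lc_{15}$ we have $S'u\in\Lc'_{12}$. By \rf{EV}, applied to $\phi'$ and to $\phi$, and by Lemma \ref{SQ}(c),
$$
u(\phi'(w))=S'u(\phi(z))=SS'u(z)=u(z).
$$
So $\phi'(w)$ and $z$ lie in one component of $D_{15}$. This proves \rf{G3}.\bx

\sect{4}{Transfer of Sobolev functions and their boundary values.}

In this section we prove Theorem \ref{MAIN}. Apply Theorem \ref{GEO} to $A=\DO$. The domain $\Omega$ is a component of $D$. By \rf{G2} and \rf{G3}, $\phi(\Omega)$ lies in a component $\Omega'$ of $D'$, and $\phi'(\Omega')\subset\Omega$. By \rf{G1}, $\DO'=f(\DO)$. From now on the two domains play symmetric roles, so we prove each assertion in one direction only.

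Fix Whitney decompositions of $D$ and $D'$ with the usual smooth partitions of unity $\{\varphi_Q\}$, see \cite{St}. For a Whitney cube $Q$ of $D$ let $\hQ$ be a Whitney cube of $D'$ containing the image under $\phi$ of the center of $Q$. For the cubes of $D'$ define $\hQ$ by means of $\phi'$. Call two Whitney cubes {\it close} if they are joined by a chain of at most $C$ consecutively touching Whitney cubes. Theorem \ref{GEO} gives the following facts.

\smallskip
(W1). $\diam\hQ\sim\diam Q$, and $\hQ\subset B(f(a),C|z-a|)$ for all $z\in\supp\varphi_Q$ and $a\in A$.

(W2). If $Q_1$ touches $Q_2$, then $\hQ_1$ and $\hQ_2$ are close.

(W3). If $Q'=\hQ$, then $\widehat{Q'}$ and $Q$ are close. In particular, the map $Q\mapsto\hQ$ is at most $C$-to-one.

\smallskip
Writing $u_Q$ for the mean value of $u$ on $Q$, we put
$$
Tu:=\sum_Qu_{\hQ}\,\varphi_Q,
$$
where $Q$ runs over the Whitney cubes of $D$. The operator $T'$ is defined symmetrically. The restriction of $Tu$ to $\Omega$ depends only on $u|_{\Omega'}$.

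For a Whitney cube $Q$ let $N(Q)$ be the union of the interiors of the cubes $\frac98Q_1$ with $Q_1$ close to $Q$. These sets have bounded overlap. The Poincar\'e inequality, applied along chains of cubes, gives
\begin{equation}\label{POI}
\|u-u_Q\|_{L_p(N(Q))}\le C\diam Q\,\|\nabla u\|_{L_p(N(Q))}.
\end{equation}

\begin{lemma}\label{TB} For $1\le p<\infty$ and $u\in L^1_p(\Omega')$,
\begin{gather*}
\|Tu\|_{L_p(\Omega)}\le C\|u\|_{L_p(\Omega')},\qquad\|\nabla Tu\|_{L_p(\Omega)}\le C\|\nabla u\|_{L_p(\Omega')},\\
\|(u-T'Tu)/d'\|_{L_p(\Omega')}\le C\|\nabla u\|_{L_p(\Omega')}.
\end{gather*}
\end{lemma}

\par {\it Proof.} The first inequality follows from (W1) and (W3). On a Whitney cube $Q\subset\Omega$,
\begin{equation}\label{GR}
|\nabla Tu|\le\frac{C}{\diam Q}\max\{|u_{\hQ_1}-u_{\hQ}|:~Q_1\cap Q\ne\emptyset\}.
\end{equation}
So, by (W2) and \rf{POI}, $\|\nabla Tu\|_{L_p(Q)}\le C\|\nabla u\|_{L_p(N(\hQ))}$. Summing the $p$-th powers gives the second inequality.

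By (W2) and (W3), on a Whitney cube $Q\subset\Omega'$ the function $T'Tu$ is a convex combination of mean values of $u$ over cubes close to $Q$. By \rf{POI},
$$
\|u-T'Tu\|_{L_p(Q)}\le C\diam Q\,\|\nabla u\|_{L_p(N(Q))}.
$$
Since $d'\sim\diam Q$ on $Q$, the third inequality follows.\bx

\medskip
\par {\it Proof of (i).} Boundedness is contained in Lemma \ref{TB}. By (W3), $T$ preserves compactness of supports, so it maps $\WZ(\Omega')$ into $\WZ(\Omega)$. A function $v\in W^1_p(\Omega')$ with $v/d'\in L_p(\Omega')$ belongs to $\WZ(\Omega')$, as one sees by multiplying it by cut-off functions. Hence $u-T'Tu\in\WZ(\Omega')$ for every $u\in W^1_p(\Omega')$.

\medskip
\par {\it Proof of (ii).} By (W1), $Tu(z)$ is an average of values of $u$ in $B(f(a),C|z-a|)$. This proves the first statement. So if $u\in C(\overline{\Omega'})$ equals $g$ on $\DO'$, then $Tu$ extends continuously to $\overline\Omega$ with boundary values $g\circ f$. It remains to apply Lemma \ref{TB}.

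\medskip
\par {\it Proof of (iii).} Let $\gamma$ be a rectifiable curve from $x$ to $y$ in $\Omega$. Put $x_0=x$. As long as $|y-x_i|>d(x_i)/2$, let $x_{i+1}$ be the first point of $\gamma$ after $x_i$ at distance $d(x_i)/2$ from $x_i$. The process stops at a point $x_m$ with $d(x_m)\le2d(y)$, and we put $x_{m+1}=y$.

For $i<m$ the integral of $d^{\alpha-1}$ over the arc from $x_i$ to $x_{i+1}$ is at least $c\,d(x_i)^\alpha$. For $i\le m$, inequalities \rf{G1} and \rf{G2} give $\rho_{\alpha,\Omega'}(\phi(x_i),\phi(x_{i+1}))\le Cd(x_i)^\alpha$. Therefore
$$
\rho_{\alpha,\Omega'}(\phi(x),\phi(y))\le C\rho_{\alpha,\Omega}(x,y)+Cd(y)^\alpha.
$$
Also, by \rf{G3}, $\rho_{\alpha,\Omega}(\phi'(\phi(x)),x)\le Cd(x)^\alpha$.

Along a Cauchy sequence representing an element of $(\DO)_\alpha$ we have $d\to0$. So $\phi$ and $\phi'$ induce mutually inverse Lipschitz maps of the $\alpha$-boundaries. Let $f_\alpha$ be the first of them. By \rf{G1}, $\ell\circ f_\alpha=f\circ\ell$.

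Let $p>n$. Morrey's inequality, applied along a chain of close cubes, gives
$$
|Tu(x)-u(\phi(x))|\le Cd(x)^{1-n/p}\,\|\nabla u\|_{L_p(\Omega')}.
$$
Hence $\trs(Tu)=(\trs u)\circ f_\alpha$. Together with Lemma \ref{TB} and the symmetric statement, this proves (iii).

\medskip
\par {\it Proof of (iv).} We use Haj\l asz's theorem \cite{H}: for $p>1$, a function $v\in L_p(\RN)$ belongs to $W^1_p(\RN)$ if and only if there is a nonnegative $g\in L_p(\RN)$, possibly infinite on a null set, such that
\begin{equation}\label{HAJ}
|v(x)-v(y)|\le|x-y|\,(g(x)+g(y))\quad\text{for all }x\ne y.
\end{equation}

Suppose that $\Omega$ is an extension domain, and let $u\in W^1_p(\Omega')$. Let $v\in W^1_p(\RN)$ extend $Tu$, and choose $g$ as in \rf{HAJ}. On $A'$ put $\tilde v=v\circ f^{-1}$ and $\tilde g=g\circ f^{-1}$. On the whole of $D'$ put $\tilde v=T'v$. On a Whitney cube $Q$ of $D'$ let $\tilde g$ be the sum of the mean values $g_{\hQ_1}$ over the cubes $Q_1$ close to $Q$. By (W1), (W3) and the bi-Lipschitz property of $f$, both $\tilde v$ and $\tilde g$ belong to $L_p(\RN)$.

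Let $x\in\RN$, and let $f(a)$ be a point of $A'$ nearest to $x$. By (W1), $\tilde v(x)$ is the integral of $v$ against a probability measure supported in the closed ball with center $a$ and radius $Cd'(x)$. The integral of $g$ against this measure is at most $\tilde g(x)$. Integrating \rf{HAJ}, we obtain
$$
|\tilde v(x)-\tilde v(y)|\le C\,(|x-y|+d'(x)+d'(y))\,(\tilde g(x)+\tilde g(y)).
$$
If $|x-y|\ge d'(x)/2$, this is \rf{HAJ} for $\tilde v$ and $C\tilde g$. If $|x-y|<d'(x)/2$, then \rf{GR} and \rf{HAJ} give $|\nabla\tilde v|\le C\tilde g(x)$ on $[x,y]$, and the same conclusion holds. Thus $\tilde v\in W^1_p(\RN)$.

On $\Omega'$ we have $u-\tilde v=u-T'Tu\in\WZ(\Omega')$. Extend this difference by zero and add it to $\tilde v$. The result is an extension of $u$ in $W^1_p(\RN)$.

This completes the proof of Theorem \ref{MAIN}.\bx

\begin{remark} {\em Other inequalities transfer by means of the decomposition $u=(u-T'Tu)+T'Tu$. For instance, (W1) and (W3) give $\|T'v/d'\|_{L_p}\le C\|v/d\|_{L_p}$. So, by Lemma \ref{TB}, the Hardy inequality $\|u/d\|_{L_p}\le C\|\nabla u\|_{L_p}$, $u\in C_0^\infty$, holds in $\Omega$ if and only if its analog holds in $\Omega'$. For bounded domains the same is true of the $L_p$-Poincar\'e inequality.}
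\end{remark}

\sect{5}{Bi-Lipschitz extension: the proof of Theorem \ref{EXT}.}

\par {\it (Necessity).} This is Proposition \ref{EX}(b).

\smallskip
\par {\it (Sufficiency).} We use two results of Tukia and V\"ais\"al\"a; in both the constants depend only on the data.

(A). If $n\ne4$, two quasiconformally equivalent proper subdomains of $\RN$ are bi-Lipschitz equivalent in their quasihyperbolic metrics \cite{TV1}.

(B). Every quasi-isometry of hyperbolic $n$-space is at bounded distance from a bi-Lipschitz homeomorphism. This is the extension theorem of \cite{TV2}, or of \cite{BA} for $n=2$, applied to the boundary map of the quasi-isometry.

We may assume that $f$ preserves $\delta$-linking numbers. By (A), all components of $D$ and $D'$ are uniformly bi-Lipschitz equivalent to hyperbolic space. Apply (B) to the map $\phi$ of Theorem \ref{GEO} on each component. We obtain a homeomorphism $H:D\to D'$ which is $C$-bi-Lipschitz in the quasihyperbolic metrics and satisfies $k_{D'}(H(z),\phi(z))\le C$.

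For $a\in A$ the function $\log|w-f(a)|$ is $1$-Lipschitz with respect to $k_{D'}$. So \rf{G1} holds for $H$ as well. In particular $d'(H(z))\sim d(z)$, and hence $H$ is locally $C$-Lipschitz in $D$.

Put $H=f$ on $A$, and let $x,y\in\RN$. If $[x,y]\subset D$, then $|H(x)-H(y)|\le C|x-y|$. If $[x,y]$ contains a point $a\in A$, then by \rf{G1}
$$
|H(x)-H(y)|\le C|x-a|+C|a-y|=C|x-y|.
$$
The same argument applies to $H^{-1}$.\bx

\sect{6}{Recovering a Jordan domain from its trace space.}

Let $\Omega$ be a bounded plane Jordan domain and let $1<p<\infty$. For disjoint closed arcs $I,J\subset\DO$ put
$$
c_p(I,J):=\inf\{\|g\|^p_{p,\Omega}:~g\in C(\DO),~g|_I=0,~g|_J=1\}.
$$
We shall need two classical facts about a conformal map $\psi$ of the unit disc with $|\psi'(0)|=1$.

\smallskip
(C1). For every real $t$ and every $\varepsilon>0$ we have $\int_0^1|\psi'(re^{i\theta})|^t\,dr\le C(t,\varepsilon)$ outside a set of $\theta$ of measure $\varepsilon$.

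(C2). A curve of diameter at least $c_1$ has an image of diameter at least $c_2=c_2(c_1)>0$.

\smallskip
To obtain (C1), recall Makarov's inequality \cite[Theorem 8.9]{P}. It shows that the fourth moment of $\log|\psi'|$ on the circle of radius $1-2^{-k}$ is at most $Ck^2$. So the set of $\theta$ where $|\psi'|^t>2^{k/2}$ on this circle has measure at most $C(t)k^{-2}$. Discard these sets for $k\ge k_0(t,\varepsilon)$ and apply Koebe's distortion theorem. Fact (C2) is a standard extremal length estimate, see \cite[Chapter 9]{P}.

\begin{lemma}\label{CAP} Let $\varphi$ map the rectangle $R=(-1,1)\times(-m,m)$ conformally onto $\Omega$, where $1/m_0\le m\le m_0$. Let $I,J$ be the images of the vertical sides. Then
$$
c_p(I,J)\sim|\varphi'(0)|^{2-p}
$$
with constants depending only on $p$ and $m_0$. The upper bound is realized by a locally Lipschitz function $u$ such that $u\circ\varphi$ is constant near each vertical side.
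\end{lemma}

\par {\it Proof.} By scaling we may assume that $|\varphi'(0)|=1$. The conformal map of $R$ onto the disc which fixes $0$ continues analytically across the open sides. So, for $|y|\le m/2$, it sends each half of the horizontal segment at height $y$ to a curve at bounded hyperbolic distance from a radius, and the endpoint of this radius is a bi-Lipschitz function of $y$. By (C1) and Koebe's theorem, for each real $t$,
\begin{equation}\label{LINE}
\int_{-1}^1|\varphi'(x+iy)|^t\,dx\le C(t,m_0)
\end{equation}
on a set of $y\in[-m/2,m/2]$ of measure at least $m/2$. The analogous statement holds for vertical segments.

Let $u\in C(\overline\Omega)\cap L^1_p(\Omega)$ equal $0$ on $I$ and $1$ on $J$, and put $v=u\circ\varphi$. For almost every $y$, H\"older's inequality gives
$$
1\le\left(\int_{-1}^1|\nabla v|^p|\varphi'|^{2-p}\,dx\right)\left(\int_{-1}^1|\varphi'|^{\frac{p-2}{p-1}}\,dx\right)^{p-1}.
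$$
Since $\|\nabla u\|^p_{L_p(\Omega)}=\int_R|\nabla v|^p|\varphi'|^{2-p}$, inequality \rf{LINE} yields $c_p(I,J)\ge c$.

For the upper bound, use the vertical version of \rf{LINE} with $t=1$. It gives $x_0\in[-1/2,1/2]$ such that the crosscut $\Gamma=\varphi(\{x=x_0\})$ has length at most $C$. For $w\in\Omega$ let $\Delta(w)$ be the infimum of the diameters of the curves in $\Omega$ which join $w$ to $\varphi(\{x\le x_0\})$. By (C2), $\Delta\ge c_2$ on $\varphi(\{x\ge3/4\})$.

Put $u=\min(1,\Delta/c_2)$. This function is locally $1/c_2$-Lipschitz. It extends continuously to $\overline\Omega$, because a Jordan domain is uniformly locally connected. It equals $0$ on $\varphi(\{x\le x_0\})$ and $1$ on $\varphi(\{x\ge3/4\})$. Its gradient vanishes outside the closed $c_2$-neighborhood of $\Gamma$, whose area is at most $C$. Hence $c_p(I,J)\le C$.\bx

\medskip
\par {\it Proof of Theorem \ref{INV}. (Sufficiency).} Composition with $H$ preserves continuity on the closure and changes the $L^1_p$-seminorm by a bounded factor.

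\smallskip
\par {\it (Necessity).} By assumption, $c_p(f(I),f(J))\sim c_p(I,J)$ for all $I,J$.

Consider a conformal map of a square onto $\Omega$, and let $z$ be the image of its center. The sides of the square divide $\DO$ into four arcs. By Lemma \ref{CAP} and Koebe's theorem, for both pairs of opposite arcs the quantity $c_p$ is comparable to $\dist(z,\DO)^{2-p}$. So the same is true for the images of these pairs under $f$.

Let $\varphi$ be a conformal map of a rectangle $(-1,1)\times(-m,m)$, $m\ge1$, onto $\Omega'$ which sends the sides to the four image arcs. The rectangle contains $N=\lfloor m\rfloor$ disjoint open squares of side $2$. Let $\xi_1,\dots,\xi_N$ be their centers, and put $\lambda_j=|\varphi'(\xi_j)|^{2-p}$.

A function admissible for the vertical sides of the rectangle is admissible in each square. So, by Lemma \ref{CAP}, for this pair of arcs $c_p\ge c\sum_j\lambda_j$. For the horizontal sides we may take the function given by Lemma \ref{CAP} in any one square and extend it by constants. So for that pair $c_p\le C\min_j\lambda_j$. The two quantities are comparable, and therefore $m\le C$.

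Now Lemma \ref{CAP} applies to the whole rectangle. Put $z'=\varphi(0)$. Since $p\ne2$, we obtain
\begin{equation}\label{DD}
\dist(z',\DO')\sim\dist(z,\DO).
\end{equation}

We have shown that $f$ sends quadrilaterals of modulus $1$ to quadrilaterals of bounded modulus. Identify both domains conformally with a half-plane so that $f$ fixes $\infty$, and compose with a reflection if necessary. Then $f$ becomes a quasisymmetric map of the line. By the Beurling--Ahlfors theorem \cite{BA}, \cite[Chapter IV]{A}, $f$ extends to a homeomorphism $H:\overline\Omega\to\overline{\Omega'}$ which is bi-Lipschitz in the hyperbolic metrics.

The point $z$ is the intersection of the two hyperbolic geodesics joining opposite vertices of the first quadrilateral, and $z'$ is the corresponding point for the second. By the stability of quasigeodesics, $H(z)$ is at bounded hyperbolic distance from both geodesics through $z'$. Since $m\le C$, the angle between them is bounded below. Hence $H(z)$ is at bounded hyperbolic distance from $z'$, and \rf{DD} gives
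$$
\dist(H(z),\DO')\sim\dist(z,\DO).
$$
Every $z\in\Omega$ arises in this way. In a simply connected domain the hyperbolic density is comparable to the reciprocal of the distance to the boundary. So $H$ and $H^{-1}$ are locally Lipschitz with a uniform constant, which means that $H$ is bi-Lipschitz in the inner metrics.\bx

\end{document}
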